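\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete conditions for erasing which-path information in arbitrary interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the mirrors of an interferometer vibrate at different frequencies, the detected light carries which-path information (WPI) about some mirrors and none about others. Conditions for such elimination are known for particular nested Mach-Zehnder interferometers. In this article we solve the problem for every layout. The first-order WPI is a complex flow $w$ through the arms. We prove that every such flow can be produced with the help of polarization, and that its largest detection probability is exactly $1/M^{2}$, where $M$ is the largest sum of $|w|$ across a directed cut. No larger internal space does better. A simple graph condition then gives all elimination patterns for position sensitive and for phase sensitive detection. With fixed polarization the patterns for either method alone are unchanged, but the detection probability can be exponentially smaller, and deciding whether a pattern can be erased from both signals at once is NP-complete. We propose an experiment that shows any number of consecutive disconnected traces with probability $1/9$, whereas two are already impossible with fixed polarization.
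\end{abstract}

\maketitle

\section{Introduction}

Which-path information (WPI) is the record that a particle leaves of its way through an interferometer. Its creation and erasure underlie delayed-choice experiments and the quantitative forms of complementarity \cite{Wheeler,Scully,Englert}. Vaidman proposed to describe the past of a detected photon by weak records of this kind \cite{Vaidman}. Danan et al. read such records by vibrating each mirror of a nested Mach-Zehnder interferometer (NMZI) at its own frequency \cite{Danan}. They saw the inner mirrors in the spectrum, but not the mirrors leading to and from them.

Further elimination phenomena followed \cite{Yuan1,Yuan2}. Guo et al. derived, mirror by mirror, the conditions under which the WPI of the NMZI vanishes for position sensitive and for phase sensitive detection, and they observed the joint elimination of three mirrors \cite{Guo}. Signals of this type are governed by the real and imaginary parts of path weak values \cite{AAV,Dziewior,Reznik,Hance}. These weak values are sums of relative path amplitudes \cite{Sokolovski,Georgiev} and are conserved at each beam splitter \cite{Hofmann}. Such results give the signals of a chosen setting, or constraints on them. To our knowledge the inverse problem has not been solved. Which sets of mirrors can be erased together in a given layout? Which signals can the other mirrors show, and how much light must be sacrificed?

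In this article we answer these questions for an arbitrary layout. When polarization is available, we show that the conservation law is the only restriction on the WPI. We find the exact optimal detection probability and construct a setting that attains it. This yields all elimination patterns for both detection methods, with the NMZI as a special case. We also find the exact additional condition that appears when the polarization is fixed. The tools are standard: Gram matrices, as used in quantum query complexity \cite{BSS}, and classical theorems on network flows \cite{Hoffman,Seymour}.

Section II sets up the model. Section III derives the optimal probability and the elimination conditions. Section IV proposes an experimental test, and Sec.~V concludes. The Appendix contains the longer proofs and the extension to cavities.

\section{Theoretical model}

We describe an interferometer by its \emph{layout}, a finite directed graph whose edges $k$ are the arms and whose nodes $v$ are the optical elements between them. One lead $S$ comes from the source and one lead $D$ goes to the detector. Every arm lies on a \emph{route}, that is, a directed path from source to detector. Directed loops are excluded until the Appendix. Every arm except the two leads contains a vibrating mirror.

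In each arm the photon has an internal state in $\mathbb{C}^{d}$. The scalar case $d=1$, with one fixed polarization per arm, is the model of Ref.~\cite{Guo}. The case $d=2$ allows the use of polarization. Each node is a passive linear element, so it maps its incoming amplitudes to its outgoing amplitudes by a matrix $T_v$ with $\|T_v\|\le1$. This includes static phases, wave plates and unused ports. The nodes do not act on the transverse beam profile. A \emph{setting} consists of all $T_v$, a unit input vector $a_S$, and a unit vector $b_D$ selected by the detector.

With the mirrors at rest, the input generates a forward wave $a_k$ and the detector defines a backward wave $b_k$. Let the superscripts $-$ and $+$ collect the incoming and the outgoing arms of a node. Then
\begin{equation}
a_v^{+}=T_v a_v^{-},\qquad b_v^{-}=T_v^{\dagger}b_v^{+}. \label{node}
\end{equation}
The detection amplitude is $p=\langle b_D|a_D\rangle$, and we assume $P=|p|^{2}>0$. A detector blind to the internal state is covered, to first order, by taking $b_D$ parallel to $a_D$. A mixed input is covered by adding its purification to the internal state.

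Following Ref.~\cite{Guo}, mirror $k$ multiplies the amplitude in its arm by $e^{i\varphi_k}$, whatever the internal state. The real part of the small number $\varphi_k$ describes the phase shift, and the imaginary part describes the beam displacement. No route uses an arm twice, so the motion of mirror $k$ alone changes $p$ into $p+(e^{i\varphi_k}-1)\langle b_k|a_k\rangle$. Define the weak value of the arm,
\begin{equation}
w_k=\frac{\langle b_k|a_k\rangle}{p}=\rho_k+i\sigma_k ,
\end{equation}
with $\rho_k$ and $\sigma_k$ real. To first order in all the vibrations, the detection probability is $P+i_{pos}+i_{pha}$, where
\begin{align}
i_{pos}&=-2P\sum_k\rho_k\,\mathrm{Im}\,\varphi_k, \label{pos}\\
i_{pha}&=-2P\sum_k\sigma_k\,\mathrm{Re}\,\varphi_k. \label{pha}
\end{align}
These are the position sensitive and phase sensitive signals. Mirror $k$ is erased from the first if $\rho_k=0$, and from the second if $\sigma_k=0$. We call it \emph{completely erased} if $w_k=0$.

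Equation (\ref{node}) gives $\langle b_v^{+}|a_v^{+}\rangle=\langle b_v^{-}|a_v^{-}\rangle$, which is the known conservation law \cite{Hofmann}
\begin{equation}
\sum_{k\text{ into }v}w_k=\sum_{k\text{ out of }v}w_k,\qquad w_S=w_D=1. \label{flow}
\end{equation}
We call any assignment conserved at the nodes a \emph{flow}, and its entry on the leads its \emph{value}. Flows may be negative or complex. Thus $w$ and $\rho$ have value one, and $\sigma$ has value zero.

In the NMZI, the outer interferometer has mirror A in one arm. Its other arm contains mirror E, an inner interferometer with mirrors B and C, and mirror F. Let $t_n$ and $r_n$ be the amplitude coefficients of the four beam splitters, and $\phi$ and $\chi$ the inner and outer phases. In the notation of Ref.~\cite{Guo}, $\alpha=t_1r_4$, $\beta=r_1t_2t_3t_4$ and $\gamma=r_1r_2r_3t_4$. Up to a global phase $p=\alpha e^{i\chi}+\beta-\gamma e^{i\phi}$, and
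\begin{equation}
(w_A,w_B,w_C)=(\alpha e^{i\chi},\beta,-\gamma e^{i\phi})/p, \label{nmzi}
\end{equation}
with $w_E=w_F=w_B+w_C$. Setting real or imaginary parts to zero gives the elimination conditions tabulated there.

\section{Analysis and Discussion}

We begin with the light that a given WPI must cost. Take a set $U$ of vertices that contains the source, does not contain the detector, and is entered by no arm. The arms leaving $U$ form a \emph{cut} $\mathcal{C}$. Each lead is a cut by itself, and every flow sums to its value over every cut. For any numbers $f_k$ on the arms, define
\begin{equation}
M(f)=\max_{\mathcal{C}}\sum_{k\in\mathcal{C}}|f_k| .
\end{equation}

Passivity gives $\|a_v^{+}\|^{2}\le\|a_v^{-}\|^{2}$. Summing over the nodes in $U$ yields $\sum_{k\in\mathcal{C}}\|a_k\|^{2}\le1$. Summing $\|b_v^{-}\|^{2}\le\|b_v^{+}\|^{2}$ over the other nodes yields $\sum_{k\in\mathcal{C}}\|b_k\|^{2}\le1$. By the Cauchy-Schwarz inequality,
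\begin{equation}
\sqrt{P}\sum_{k\in\mathcal{C}}|w_k|\le\sum_{k\in\mathcal{C}}\|a_k\|\,\|b_k\|\le1 . \label{upper}
\end{equation}
Hence $P\le M(w)^{-2}$ for every $d$. Bounds of this kind are familiar for a single weak measurement \cite{Pang,Hance}. The question is whether the weak values on all cuts can be imposed together at no further cost.

For the NMZI this can be checked directly. Here $M=|w_A|+|w_B|+|w_C|$. Choose
\begin{equation}
t_1^{2}=r_4^{2}=\frac{|w_A|}{M},\qquad t_2^{2}=t_3^{2}=\frac{|w_B|}{|w_B|+|w_C|},
\end{equation}
with $\chi=\arg w_A-\arg w_B$ and $\phi=\pi+\arg w_C-\arg w_B$. Undefined ratios and arguments may be chosen freely. Then $(\alpha,\beta,\gamma)=(|w_A|,|w_B|,|w_C|)/M$, and Eq.~(\ref{nmzi}) returns the prescribed $w$ with $P=M^{-2}$. For the weak values $(1,1,-1)$ this is the probability $1/9$ of the three-box example \cite{AV91}.

For a general layout we use the minimum-flow theorem, recalled in the Appendix:
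\begin{quote}
If $c_k\ge0$ and $\Lambda\ge M(c)$, there is a real flow $x$ of value $\Lambda$ with $x_k\ge c_k$ on every arm.
\end{quote}
Let $w$ be any flow of value one, let $0<P\le M(w)^{-2}$, and put $u=\sqrt{P}\,w$. Since $M(u)\le1$, there is a flow $x$ of value one with $x_k\ge|u_k|$. With horizontal and vertical polarizations $|H\rangle$ and $|V\rangle$, set
\begin{align}
a_k&=\sqrt{x_k}\,|H\rangle, \nonumber\\
b_k&=\frac{u_k^{*}|H\rangle+\sqrt{x_k^{2}-|u_k|^{2}}\,|V\rangle}{\sqrt{x_k}}, \label{construct}
\end{align}
and $a_k=b_k=0$ if $x_k=0$. These vectors satisfy
\begin{equation}
\langle a_k|a_k\rangle=\langle b_k|b_k\rangle=x_k,\qquad\langle b_k|a_k\rangle=u_k .
\end{equation}
All three quantities are flows. At each node, the pair $(a_v^{-},b_v^{-})$ therefore has the same Gram matrix as the pair $(a_v^{+},b_v^{+})$. After adding empty ports to equalize the dimensions, a unitary maps the first pair to the second. Such a unitary can be built from beam splitters and polarization optics \cite{Dhand}. Its block between the arms of the layout is a passive $T_v$ that satisfies both parts of Eq.~(\ref{node}). On the leads $x=1$, so $a_S$ and $b_D$ are unit vectors and $p=u_D=\sqrt{P}$. We have proved the main result.

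\textbf{Result 1.} \emph{For every layout and every $d\ge2$, a setting with weak values $w$ and detection probability $P>0$ exists if and only if $w$ is a flow of value one and}
\begin{equation}
P\le\frac{1}{M(w)^{2}} . \label{main}
\end{equation}

The costs of successive stages thus need not multiply, and only the worst cut matters. In the optimal setting no light is lost before the final polarizer. The setting can be found in polynomial time, because $x$ is the solution of a linear program.

An experiment usually records only one of the two signals, which leaves the other part of $w$ free. If only $\rho$ is prescribed, then $M(\rho+i\sigma)\ge M(\rho)$ and $\sigma=0$ is optimal. If only $\sigma$ is prescribed, take the cut that attains $M(\sigma)$. The triangle inequality in the complex plane gives
\begin{equation}
\sum_{k\in\mathcal{C}}|w_k|\ge\Big|\sum_{k\in\mathcal{C}}(\rho_k+i|\sigma_k|)\Big|=\sqrt{1+M(\sigma)^{2}} .
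\end{equation}
To attain this when $\sigma\ne0$, take a flow $x\ge|\sigma|$ of value $M(\sigma)$ and put $\rho=x/M(\sigma)$. Then $|w_k|\le x_k\sqrt{1+M(\sigma)^{-2}}$, and every cut sum is at most $\sqrt{1+M(\sigma)^{2}}$. For $\sigma=0$ any nonnegative $\rho$ will do. The exact optimal probabilities for the two detection methods are therefore
\begin{equation}
P_{pos}=\frac{1}{M(\rho)^{2}},\qquad P_{pha}=\frac{1}{1+M(\sigma)^{2}} . \label{single}
\end{equation}

\begin{table*}
\caption{\label{t1}Elimination conditions for an arbitrary layout. The mirrors in $\mathcal{V}$ stay visible and all others are erased. The edge $\ell$ closes the layout from its last node to its first. The probabilities are optimal for a prescribed signal when $d\ge2$.}
\begin{ruledtabular}
\begin{tabular}{llll}
Detection method & Condition for $d\ge2$ & Largest probability & Condition for $d=1$\\
\hline
position sensitive & $\mathcal{V}\cup\{\ell\}$ has no bridge & $1/M(\rho)^{2}$ & the same\\
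phase sensitive & $\mathcal{V}$ has no bridge & $1/[1+M(\sigma)^{2}]$ & the same\\
both (complete erasure) & $\mathcal{V}\cup\{\ell\}$ has no bridge & $1/M(w)^{2}$ & also the division of Result 3 (NP-complete)\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We can now list all elimination patterns. Replace the two leads by one edge $\ell$ from the last node to the first, and ignore the directions of the edges. A \emph{bridge} of a set of edges is an edge that lies on no cycle within that set. Two parallel arms count as a cycle.

The edges on which a flow is nonzero contain no bridge, because summing the conservation law over one side of a bridge shows that it carries zero. Conversely, a set without bridges is a union of cycles. Send the current $2^{j}$ around the $j$th cycle. A signed sum of distinct powers of two cannot vanish, so the resulting flow is nonzero on exactly this set. If the set contains $\ell$, we can rescale the flow to value one. Otherwise its value is zero. Result 1 realizes all these flows.

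\textbf{Result 2.} \emph{Let $d\ge2$. The mirrors visible in position sensitive detection can be exactly the set $\mathcal{V}$ if and only if $\mathcal{V}\cup\{\ell\}$ has no bridge. For phase sensitive detection the condition is that $\mathcal{V}$ has no bridge. Any two such patterns can occur in the same setting. The set on which $w_k\ne0$ obeys the same condition as the position sensitive pattern.}

Table \ref{t1} summarizes the conditions. For the NMZI, the position sensitive patterns are the eight sets
\begin{center}
A,\ BEF,\ CEF,\ ABC,\\ BCEF,\ ABEF,\ ACEF,\ ABCEF,
\end{center}
and the phase sensitive patterns are the five sets
\begin{center}
$\emptyset$,\ BC,\ ABEF,\ ACEF,\ ABCEF.
\end{center}
The three spectra measured in Ref.~\cite{Guo} are thus all the nontrivial phase sensitive patterns. Two remarks made there need qualification. Not every pair of mirrors can be erased from the position signal at a lit detector, since $\rho_A+\rho_E=1$. On the other hand, all five mirrors can be erased from the phase signal at a lit detector, by taking $\phi=\chi=0$ and $p\neq0$.

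Erasing some mirrors need not make the others faint. Let $h_k=2P|\sigma_k|$ be the phase signal per unit vibration. For an allowed nonempty $\mathcal{V}$, let $W$ be the largest number of its arms in one cut. Equation (\ref{single}) implies $\sum_{k\in\mathcal{C}}h_k\le2\sqrt{P(1-P)}\le1$, so some visible mirror has $h_k\le1/W$. Seymour's theorem states that every bridgeless graph has a conserved integer current $f$ with $1\le|f_k|\le5$ on all edges \cite{Seymour}. Apply it to $\mathcal{V}$, and take $\sigma=f/M(f)$ and $P=1/2$. Since $M(f)\le5W$, the best setting for this pattern satisfies
\begin{equation}
\frac{1}{5W}\le\min_{k\in\mathcal{V}}h_k\le\frac{1}{W},
\end{equation}
however long the interferometer is.

Finally we turn to fixed polarization, $d=1$. Now $w_k=0$ forces $a_k=0$ or $b_k=0$, so a completely erased arm cannot carry both waves. Call such an arm \emph{forward} if $a_k\ne0$ and \emph{backward} otherwise. An arm with $w_k\ne0$ must receive the forward wave along a chain of arms with $a\ne0$, and the backward wave along a chain with $b\ne0$. This proves the necessity of the following condition. Its sufficiency and the last statement are proved in the Appendix.

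\textbf{Result 3.} \emph{For $d=1$, a flow $w$ of value one occurs with some $P>0$ if and only if the arms with $w_k=0$ can be divided into a forward and a backward class with the following property: each arm with $w_k\ne0$ lies on a route that has no backward arm before it and no forward arm after it. Deciding whether a given set of mirrors can be exactly the completely erased set is NP-complete, even when every node has at most three arms.}

For $d\ge2$ the same decision only requires a search for bridges. The obstruction is also absent when only one signal is recorded, since the unobserved part of $w$ can then make $w$ nonzero everywhere. Given $\sigma$, take for $\rho$ a positive average of routes covering all arms. Given $\rho$, note that a bridge of the whole layout separates source from detector and has $\rho_k=1$. Every arm with $\rho_k=0$ thus lies on a cycle of the layout, and $\sigma$ can be chosen nonzero on all these arms.

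Fixed polarization can nevertheless be costly. Connect $m$ two-arm interferometers in series by single arms, and prescribe $\sigma=\pm s$ in each. For $d=1$ the amplitude $p$ is a product over the stages, and the weak values of a stage depend on that stage alone. The upper bound in Eq.~(\ref{single}) holds for each factor, so $P\le(1+4s^{2})^{-m}$. With polarization $M(\sigma)=2|s|$, and $P=(1+4s^{2})^{-1}$ is reached for every $m$.

\section{Proposed Experiment}

The difference between Results 2 and 3 can be tested with the components used in Ref.~\cite{Guo}. Replace the inner interferometer of the NMZI by $m$ of them in series. Denote their mirrors by $B_j$ and $C_j$, and the single arms before, between and after them by $L_0,\dots,L_m$. We ask that all links $L_j$ be completely erased while all inner mirrors stay visible.

For $d=1$ and $m\ge2$ this is impossible. The link $L_1$ would have to be forward for the second inner interferometer and backward for the first. Aharonov and Vaidman used this mechanism to remove the trace in counterfactual communication \cite{AV19}. For $d=2$, the flow $w_A=1$, $w_{B_j}=-w_{C_j}=e^{i\theta}$, $w_{L_j}=0$ has $M=3$. Result 1 predicts the optimum $P=1/9$ for all $m$.

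An explicit setting is the following. Horizontally polarized light is split, with one third of the power going to A. Each inner interferometer separates the polarizations $|\pm\rangle=(|H\rangle\pm|V\rangle)/\sqrt2$ into $B_j$ and $C_j$ and recombines them with zero relative phase. After $L_m$, a half wave plate exchanges $H$ and $V$. The last beam splitter combines A and the chain with amplitudes $\sqrt{1/3}$ and $e^{i\theta}\sqrt{2/3}$, and a horizontal polarizer precedes the detector. Using $\langle V|\pm\rangle\langle\pm|H\rangle=\pm1/2$, the exact amplitude is
\begin{equation}
\frac13\Big[e^{i\varphi_A}+e^{i\theta+i\Phi_L}\big(e^{i\Phi_B}-e^{i\Phi_C}\big)\Big],
\end{equation}
where $\Phi_L$, $\Phi_B$ and $\Phi_C$ are the sums of $\varphi_k$ over the mirrors of each kind. Its first-order expansion gives the required $w$ and $P=1/9$.

At $\theta=\pi/2$, a single pixel detector should show all $2m$ inner frequencies. The link frequencies should be absent at first order for every $\theta$ and for both detection methods. As a control, one can insert a polarizer in $L_j$. A horizontal polarizer removes the peaks of the inner interferometers before it, a vertical one removes those after it, and a diagonal one makes the links reappear.

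In each link the two waves have crossed polarizations, as in the quantum Cheshire cat arrangement \cite{Cheshire}. The erasure therefore concerns markers that do not depend on polarization. A polarization dependent probe would still respond in the links, and we do not claim that the photon is absent there in the sense of Ref.~\cite{Vaidman}.

\section{Conclusion}

We have determined the first-order WPI that an arbitrary interferometer can present to one detector. With polarization, every conserved flow is possible, its optimal detection probability is fixed by one cut, and the elimination patterns are the bridgeless sets of Table \ref{t1}. With fixed polarization, complete erasure obeys a further exact condition that is NP-complete to decide. We have not found a general formula for the optimal probability in that case, and Result 3 shows that even its positivity is hard to decide.

The results also give design rules for the disturbance-rejecting sensor suggested in Ref.~\cite{Guo}. The phase of one mirror can be sensed with first-order immunity to a set of noisy mirrors exactly when its arm lies on a cycle avoiding them. By Eq.~(\ref{pha}), a click record in a setting with response $\sigma$ estimates $\sum_k\sigma_k\mathrm{Re}\,\varphi_k$ with variance $(1-P)/4P$ per photon. Equation (\ref{single}) shows that the minimum of this variance is $M(\sigma)^{2}/4$.

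\appendix*
\section{}

\emph{The minimum-flow theorem.} Hoffman's theorem \cite{Hoffman} concerns a directed graph with a lower and an upper bound on each edge. A conserved current within the bounds exists if and only if, for every vertex set $U$, the lower bounds on the edges leaving $U$ sum to at most the upper bounds on the edges entering $U$. Give arm $k$ the bounds $c_k$ and $\infty$, and add an edge from detector to source with both bounds equal to $\Lambda$. The condition is trivial if an arm enters $U$. Any other $U$ is empty, contains all vertices, or defines a cut $\mathcal{C}$. In the last case the condition reads $\sum_{k\in\mathcal{C}}c_k\le\Lambda$. This proves the statement in Sec.~III, with or without directed loops.

\emph{Sufficiency in Result 3.} We first note a special case of Parrott's theorem \cite{Parrott}. Suppose that
\begin{gather}
\|a^{+}\|\le\|a^{-}\|,\qquad\|b^{-}\|\le\|b^{+}\|,\nonumber\\
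\langle b^{+}|a^{+}\rangle=\langle b^{-}|a^{-}\rangle. \label{parrott}
\end{gather}
Put $\xi^{2}=\|a^{-}\|^{2}-\|a^{+}\|^{2}$ and $\eta^{2}=\|b^{+}\|^{2}-\|b^{-}\|^{2}$. The pair $(a^{-},0,0)$, $(b^{-},0,\eta)$ has the same Gram matrix as the pair $(a^{+},\xi,0)$, $(b^{+},0,0)$. After padding with zeros, a unitary maps one pair to the other. Its block $T$ between the original spaces obeys $\|T\|\le1$, $Ta^{-}=a^{+}$ and $T^{\dagger}b^{+}=b^{-}$.

Now assume that the division exists. Call an arm visible if $w_k\ne0$, so that the leads are visible. For each visible arm choose a route as in Result 3. Let $X$ be the union of the parts of these routes up to and including that arm, and $Y$ the union of the parts from that arm onward. Then $X\cap Y$ is the set of visible arms. Each arm of $X$ except $S$ is preceded by an arm of $X$, and each arm of $Y$ except $D$ is followed by an arm of $Y$.

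Number the source $0$ and the nodes $1,\dots,n$ so that every arm between them leads to a higher number. Let $\tau(k)$ be the number of the vertex at which arm $k$ starts. For a large $K$, set $a_k=K^{-\tau(k)}$ on $X$, and
\begin{equation}
b_k=K^{\tau(k)-n}\times\begin{cases}w_k^{*},&k\text{ visible},\\ 1,&k\in Y\setminus X.\end{cases}
\end{equation}
All other amplitudes are zero. Then $a_S=b_D=1$ and $b_k^{*}a_k=K^{-n}w_k$ on every arm, so the equality in Eq.~(\ref{parrott}) holds at every node.

At node $j$ we have $\|a^{+}\|=O(K^{-j})$, and $\|a^{-}\|\ge K^{1-j}$ whenever $a^{+}\ne0$. Likewise $\|b^{-}\|=O(K^{j-1-n})$, and $\|b^{+}\|\ge\kappa K^{j-n}$ whenever $b^{-}\ne0$, where $\kappa$ is the smallest nonzero $|w_k|$. For large $K$ both inequalities in Eq.~(\ref{parrott}) hold at all nodes. The resulting setting realizes $w$ with $P=K^{-2n}$.

\emph{NP-completeness.} A pattern is possible for $d=1$ exactly when $\mathcal{V}\cup\{\ell\}$ has no bridge and the division exists. Both can be checked in polynomial time once the division is given, so the problem is in NP. It resembles the problem of arc-disjoint in- and out-branchings \cite{BangJensen}.

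For hardness we start from satisfiability \cite{Garey}. We may assume that each clause is \emph{positive} (no variable negated) or \emph{negative} (all variables negated). Indeed, one can replace each $\bar z$ by a new variable $z'$ and add the clauses $z\vee z'$ and $\bar z\vee\bar z'$.

Join the first node to the last by a reference arm. Add an arm from the first node to a node $q$, and an arm from a node $q'$ to the last node. For each variable $z_i$ add a chain $q\to g_i\to g_i'\to q'$, and call its middle arm $k_i$. For each clause add an \emph{island}, consisting of an entrance node and an exit node joined by two parallel arms. A positive island receives an arm from $g_i'$ for each of its variables and sends one arm to $q'$. A negative island receives one arm from $q$ and sends an arm to $g_i$ for each of its variables. This layout has no directed loop. Let $\mathcal{V}$ consist of the reference arm and the parallel arms of all islands. Then $\mathcal{V}\cup\{\ell\}$ has no bridge.

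Given a valid division, declare $z_i$ true when $k_i$ is forward. Every route to a positive island passes through $k_i$ for one of its variables, so one of these variables is true. Every route from a negative island passes through $k_i$ for one of its variables, so one of these is false. The formula is satisfied.

Conversely, take a satisfying assignment. Declare forward the arms entering or leaving $q$, the arms entering positive islands, and the arms $k_i$ of true variables. Declare all other erased arms backward. A positive island is reached through a true variable and leaves through $q'$. A negative island is reached from $q$ and leaves through a false variable. The division is valid.

To obtain nodes with at most three arms, replace each many-fold splitting or merging by a binary tree of erased arms. The trees at $q$ and at the entrances of positive islands are declared forward. Those at $q'$ and at the exits of negative islands are declared backward. Those at $g_i$ and $g_i'$ take the class of $k_i$. Both directions of the argument are unchanged.

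\emph{Layouts with cavities.} Now allow directed loops, with stationary light and slow vibrations. Routes may then repeat arms. Let $T$ be the matrix on all arms assembled from the $T_v$. We require $1-T$ to be invertible, so that there is no trapped mode. Then $a=(1-T)^{-1}a_S$ and $b=(1-T^{\dagger})^{-1}b_D$, and differentiation gives $\partial p/\partial\varphi_k=i\langle b_k|a_k\rangle$. Equations (\ref{pos})--(\ref{flow}) and (\ref{upper}) remain valid.

We claim that, for $d\ge2$, every flow $w$ of value one is realized at every $P$ with $0<P<M(w)^{-2}$. Take a flow of value $M(u)<1$ that is at least $|u_k|$ on every arm, and add a strictly positive flow of value $1-M(u)$. This gives $x_k>|u_k|$, so the vectors $a_k$ and $b_k$ of Eq.~(\ref{construct}) are linearly independent on every arm. Let $T_v$ map $(a_v^{-},b_v^{-})$ to $(a_v^{+},b_v^{+})$ and vanish on the orthogonal complement of their span. It is passive and satisfies Eq.~(\ref{node}).

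It remains to exclude trapped modes. If $T\psi=\psi$, then $\|T\psi\|=\|\psi\|$ forces $\psi_v^{-}$ to lie in that span at every node. Hence $\psi_k=\lambda_va_k+\mu_vb_k$ on all arms at $v$. By linear independence, adjacent nodes have the same coefficients. No node feeds the lead $S$, so $\psi_S=0$ and all coefficients vanish. Thus $1-T$ is invertible, and $M(w)^{-2}$ is the exact supremum of $P$.

In particular, if every node can be reached from every other, the only cuts are the leads and $M(w)=1$. Every flow of value one can then be displayed with $P$ arbitrarily close to one. This extends the idea of power-recycled weak measurement \cite{Lyons} to arbitrary WPI patterns.

\begin{thebibliography}{99}
\bibitem{Wheeler} J. A. Wheeler, in \emph{Mathematical Foundations of Quantum Theory}, edited by A. R. Marlow (Academic Press, New York, 1978).
\bibitem{Scully} M. O. Scully, B.-G. Englert, and H. Walther, Nature \textbf{351}, 111 (1991).
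\bibitem{Englert} B.-G. Englert, Phys. Rev. Lett. \textbf{77}, 2154 (1996).
\bibitem{Vaidman} L. Vaidman, Phys. Rev. A \textbf{87}, 052104 (2013).
\bibitem{Danan} A. Danan, D. Farfurnik, S. Bar-Ad, and L. Vaidman, Phys. Rev. Lett. \textbf{111}, 240402 (2013).
\bibitem{Yuan1} Q. Yuan and X. Feng, Phys. Rev. A \textbf{99}, 053805 (2019).
\bibitem{Yuan2} Q. Yuan and X. Feng, Eur. Phys. J. Plus \textbf{138}, 70 (2023).
\bibitem{Guo} J. Guo, Q. Yuan, Y. Wu, and W. Zhang, arXiv:2109.10467.
\bibitem{AAV} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{Dziewior} J. Dziewior et al., Proc. Natl. Acad. Sci. USA \textbf{116}, 2881 (2019).
\bibitem{Reznik} G. Reznik et al., arXiv:2311.03525.
\bibitem{Hance} J. R. Hance, arXiv:2610.00740.
\bibitem{Sokolovski} D. Sokolovski, arXiv:1606.01845.
\bibitem{Georgiev} D. Georgiev and E. Cohen, arXiv:1709.08479.
\bibitem{Hofmann} H. F. Hofmann, arXiv:2308.02086 and arXiv:2312.13670.
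\bibitem{BSS} H. Barnum, M. Saks, and M. Szegedy, in \emph{Proceedings of the 18th IEEE Conference on Computational Complexity} (2003), p. 179.
\bibitem{Hoffman} A. J. Hoffman, Proc. Sympos. Appl. Math. \textbf{10}, 113 (1960); A. Schrijver, \emph{Combinatorial Optimization} (Springer, Berlin, 2003), Chap. 11.
\bibitem{Seymour} P. D. Seymour, J. Combin. Theory Ser. B \textbf{30}, 130 (1981).
\bibitem{Pang} S. Pang, J. Dressel, and T. A. Brun, Phys. Rev. Lett. \textbf{113}, 030401 (2014).
\bibitem{AV91} Y. Aharonov and L. Vaidman, J. Phys. A \textbf{24}, 2315 (1991).
\bibitem{Dhand} I. Dhand and S. K. Goyal, Phys. Rev. A \textbf{92}, 043813 (2015).
\bibitem{AV19} Y. Aharonov and L. Vaidman, Phys. Rev. A \textbf{99}, 010103(R) (2019).
\bibitem{Cheshire} Y. Aharonov, S. Popescu, D. Rohrlich, and P. Skrzypczyk, New J. Phys. \textbf{15}, 113015 (2013).
\bibitem{Parrott} S. Parrott, J. Funct. Anal. \textbf{30}, 311 (1978).
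\bibitem{BangJensen} J. Bang-Jensen, J. Combin. Theory Ser. B \textbf{51}, 1 (1991).
\bibitem{Garey} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability} (Freeman, San Francisco, 1979).
\bibitem{Lyons} K. Lyons, J. Dressel, A. N. Jordan, J. C. Howell, and P. G. Kwiat, Phys. Rev. Lett. \textbf{114}, 170801 (2015).
\end{thebibliography}

\end{document}
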